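\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ul}{\underline}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\p}{\partial}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\dist}[1]{\langle #1\rangle}

\begin{document}

\title[Sharp stability thresholds for supersonic contact discontinuity]
{Sharp stability thresholds for supersonic contact discontinuity in a long two-dimensional nozzle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Contact discontinuity, supersonic flow, steady Euler equations, long nozzle, lifespan, blow-up.}
\subjclass[2020]{35Q31, 35L50, 35B44, 76J20}

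\begin{abstract}
We determine how the stability of a supersonic contact discontinuity in a two-dimensional steady Euler flow depends on the length $L$ of the nozzle. Let the incoming flow be perturbed in $C^1$ and the walls in $C^2$. For every supersonic background state, the largest size of perturbation for which a piecewise $C^1$ flow always exists is found up to a constant factor. It is $e^{-\kappa L}$, with an explicit $\kappa>0$, if the contact discontinuity reflects weak waves, and $L^{-2}$ if it does not. With one more derivative, which is the class considered by Huang, Kuang, Wang and Xiang, the threshold is algebraic and lies between the orders $L^{-2}$ and $L^{-1}$. It has order $L^{-2}$ exactly when there is no reflection or the Mach lines of the two layers have commensurable periods.
\end{abstract}

\maketitle

\section{Introduction}

A steady inviscid gas flow in the plane is governed by the Euler system
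\begin{equation}\label{euler}
\left\{
\begin{aligned}
&\p_x(\rho u)+\p_y(\rho v)=0,\\
&\p_x(\rho u^2+p)+\p_y(\rho uv)=0,\\
&\p_x(\rho uv)+\p_y(\rho v^2+p)=0,\\
&\p_x(\rho uB)+\p_y(\rho vB)=0,
\end{aligned}
\right.
\qquad B=\frac{q^2}{2}+\frac{\gamma p}{(\gamma-1)\rho}.
\end{equation}
The unknown $U=(u,v,p,\rho)$ consists of the velocity, the pressure and the density, and $q=\sqrt{u^2+v^2}$. The gas is polytropic: $p=A(S)\rho^\gamma$, where $S$ is the entropy and $\gamma>1$. In a $C^1$ flow, $S$ and $B$ are constant on each streamline. We write $c=\sqrt{\gamma p/\rho}$ for the sonic speed and $M=q/c$ for the Mach number, and $\mu=\arcsin(1/M)$ for the Mach angle when $M>1$. Where $u>c$, the system is hyperbolic with $x$ as the evolution variable.

We study two supersonic streams, separated by a contact discontinuity, in the nozzle
\[
\Omega=\{(x,y):\ 0<x<L,\ g_-(x)<y<g_+(x)\}.
\]
Our question is how large a perturbation this pattern can bear, as a function of $L$.

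Subsonic contact discontinuities persist in infinitely long nozzles; see Bae \cite{Bae}, Bae and Park \cite{BP}, Chen, Huang, Wang and Xiang \cite{CHWX}, and the recent paper \cite{CDY}. The transonic case in a finite nozzle was treated in \cite{HKWX2}.

For supersonic streams, Huang, Kuang, Wang and Xiang \cite{HKWX} proved stability in a finite nozzle when the incoming flow is perturbed in $C^2$ and the walls in $C^3$. Weng and Zhang \cite{WZ} considered the rotating Euler system. Gao, Huang, Kuang, Wang and Xiang \cite{GHKWX} included combustion and lowered the regularity to $C^{1,\alpha}$ and $C^{2,\alpha}$. For a fixed $L$, solvability in $C^1$ is within the scope of the semi-global theory of Li and his collaborators \cite{LY,LRJ}. In the theorems of \cite{HKWX,GHKWX} the admissible size depends on $L$ in an unspecified way. The appendix of \cite{HKWX} shows that blow-up occurs in a semi-infinite straight duct, but it concerns a single irrotational stream. An interface changes the picture, since it scatters waves and may prevent shocks altogether. For unsteady one-dimensional flow, see the shock-free solutions of Chen and Young \cite{CY} and the periodic solutions of Temple and Young \cite{TY}.

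In this paper we find the dependence on $L$. At the contact discontinuity, suitably normalized waves are scattered by an orthogonal matrix. This matrix preserves energy but can increase the maximum norm. The energy gives an algebraic threshold for $C^2$ perturbations. For $C^1$ perturbations the maximum norm is what matters. In the background flow, the exponentially many broken Mach lines ending at a given point issue from only polynomially many points of the inlet. An arbitrarily weak standing wave separates them, and each can then be given its own data. This yields an exponential threshold, even between straight walls.

Several ideas come from earlier work. Weighted maximum norms for boundary reflections are classical \cite{Li}, and the corresponding $H^2$ theory is due to Coron, Bastin and d'Andr\'ea-Novel \cite{CBA}. The closest predecessor of Section \ref{sec:straight} is the paper of Coron and Nguyen \cite{CN}. They separated backward characteristics through state-dependent delays and an algebraic independence argument, and so built a model feedback system that is exponentially stable in $H^2$ but not in $C^1$. We use this idea. What is added here is a separating flow for the Euler system near every reflecting background, the exact rate, and a passage from the growth of a small gradient to actual blow-up. We also use the Riccati equation of Lax \cite{Lax}, a moment argument in the spirit of Sideris \cite{Sid}, and averaging as in Schochet \cite{Sch}. The scale $L\sim\eps^{-1/2}$ is familiar from resonant oscillations in closed tubes \cite{Che}.

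Section \ref{sec:main} states the problem and the results, and Section \ref{sec:lag} passes to Lagrangian coordinates. Section \ref{sec:est} proves existence. Sections \ref{sec:straight} and \ref{sec:res} construct perturbations for which no piecewise $C^1$ flow exists. Section \ref{sec:nonres} treats incommensurable layers and completes the proofs.

\section{Problems and Main Results}\label{sec:main}

The background solution consists of two constant states
\[
\ul U^{(i)}=(\ul u_i,0,\ul p,\ul\rho_i),\qquad \ul u_i>\ul c_i,\qquad i=a,b,
\]
which occupy the layers $0<y<h_a$ and $-h_b<y<0$. In \cite{HKWX}, $h_a=h_b=1$. Define
\begin{equation}\label{Tr}
T_i=2h_i\cot\ul\mu_i,\qquad
r=\frac{\sin2\ul\mu_a-\sin2\ul\mu_b}{\sin2\ul\mu_a+\sin2\ul\mu_b},\qquad t=\sqrt{1-r^2}.
\end{equation}
A Mach line in layer $i$ goes from the interface to the wall and back over the distance $T_i$. The numbers $r$ and $t$ are the reflection and transmission coefficients of the interface. Let $\kappa$ be the unique nonnegative root of
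\begin{equation}\label{kappa}
\big(e^{\kappa T_a}-|r|\big)\big(e^{\kappa T_b}-|r|\big)=1-r^2 .
\end{equation}
Then $\kappa>0$ if and only if $r\neq0$. The case $r=0$ occurs only for $\ul\mu_a=\ul\mu_b$ or $\ul\mu_a+\ul\mu_b=\pi/2$.

\subsection{Mathematical problem}

The data are the walls $g_\pm$ and the incoming flows $U_0^{(a)}$ on $[0,g_+(0)]$ and $U_0^{(b)}$ on $[g_-(0),0]$. A curve $y=g_{cd}(x)$ with $g_{cd}(0)=0$ divides $\Omega$ into an upper part $\Omega^{(a)}$ and a lower part $\Omega^{(b)}$. The boundary conditions are
\begin{equation}\label{bcE}
\frac vu=g_\pm'\quad\text{on }y=g_\pm(x),\qquad
\frac{v^{(a)}}{u^{(a)}}=\frac{v^{(b)}}{u^{(b)}}=g_{cd}',\quad p^{(a)}=p^{(b)}\quad\text{on }y=g_{cd}(x).
\end{equation}

\medskip
\noindent\textbf{Problem A.} Find a $C^1$ curve $g_-<g_{cd}<g_+$ and supersonic flows $U^{(i)}\in C^1(\overline{\Omega^{(i)}})$ that satisfy \eqref{euler} and \eqref{bcE} and equal $U_0^{(i)}$ at $x=0$.
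\medskip

For $k=1,2$ we measure the perturbation by
\[
\N_k=\sum_{i=a,b}\|U_0^{(i)}-\ul U^{(i)}\|_{C^k}+\|g_+-h_a\|_{C^{k+1}([0,L])}+\|g_-+h_b\|_{C^{k+1}([0,L])}.
\]
Fix $\bar\eps>0$ so small that $\N_1\le\bar\eps$ implies $u>c$ at the inlet. Then \eqref{euler} determines $\p_xU$ at $x=0$ from the data. We call the data \emph{compatible} if, at the three corner points, the slip conditions, the continuity of $v/u$ and $p$, and the first derivatives of these relations along the streamline all hold. Compatibility is necessary for Problem A to have a solution, and it is assumed throughout, as in \cite{GHKWX}. The \emph{stability threshold} is
\[
\eps_k(L)=\sup\{\eps\le\bar\eps:\ \text{Problem A has a solution for all compatible data with }\N_k\le\eps\}.
\]
Clearly $\eps_1(L)\le\eps_2(L)$. For a solution we put
\[
\mathcal D=\sum_{i=a,b}\|U^{(i)}-\ul U^{(i)}\|_{C^1(\overline{\Omega^{(i)}})}+\|g_{cd}\|_{C^2([0,L])}.
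\]

\subsection{Main results}

From now on $L\ge1$. The letters $C$ and $c_*$ denote large and small positive constants that depend only on $\gamma$ and the background. Any further dependence is shown by a subscript.

\begin{theorem}\label{thm1}
For every background solution the following hold.

{\rm(i)} If $r\ne0$, then
\[
c_*e^{-\kappa L}\le\eps_1(L)\le Ce^{-\kappa L}.
\]
For $\N_1\le c_*e^{-\kappa L}$ the solution is unique and $\mathcal D\le Ce^{\kappa L}\N_1$. The upper bound holds even if the walls are required to be straight and parallel, and $S$ and $B$ to be constant in each layer.

{\rm(ii)} If $r=0$, then
\[
c_*L^{-2}\le\eps_1(L)\le CL^{-2}.
\]
For $\N_1\le c_*L^{-2}$ the solution is unique and $\mathcal D\le CL\N_1$.
\end{theorem}

The next theorem concerns the norm used in \cite[Theorem 2.1]{HKWX}.

\begin{theorem}\label{thm2}
For every background solution,
\[
c_*L^{-2}\le\eps_2(L)\le CL^{-1}.
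\]
For $\N_2\le c_*L^{-2}$ the solution is unique and $\mathcal D\le CL\N_2$. If $g_\pm$ are constant, then $\N_2\le c_*L^{-1}$ suffices and $\mathcal D\le C\N_2$. Moreover:

{\rm(i)} if $r=0$ or $T_a/T_b$ is rational, then $\eps_2(L)\le CL^{-2}$;

{\rm(ii)} in all other cases, $L^2\eps_2(L)\to\infty$ as $L\to\infty$.
\end{theorem}

\begin{remark}
Let $r\neq0$ and let the walls be straight. A perturbation of size $\eps$ in $C^2$ gives a piecewise smooth flow over a length $c_*/\eps$. A perturbation of size $\eps$ in $C^1$ is only guaranteed to do so over the length $\kappa^{-1}\log(1/\eps)+O(1)$, and this is sharp. The nonexistence statements concern piecewise $C^1$ flows; flows with shocks are not considered.
\end{remark}

\begin{remark}
Theorem \ref{thm1} gives the exact order of $\eps_1$ for all backgrounds. The exact order of $\eps_2$ in case {\rm(ii)} of Theorem \ref{thm2} is not determined here.
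\end{remark}

\section{Mathematical Formulation}\label{sec:lag}

\subsection{The problem in the Lagrangian coordinates}

As in \cite{HKWX}, we straighten the streamlines. We also fold the lower layer onto the upper one. Let $m_i$ be the mass flux of layer $i$, and set
\[
s=\frac1{m_i}\Big|\int_{g_{cd}(x)}^y\rho u\,dy'\Big|,\qquad
\vt_a=\arctan\frac{v^{(a)}}{u^{(a)}},\qquad \vt_b=-\arctan\frac{v^{(b)}}{u^{(b)}}.
\]
Each layer becomes $[0,L]\times[0,1]$, with the contact discontinuity at $s=0$ and the wall at $s=1$. The vector $\Phi=(S,B,m)$ is a function of $s$ given by the inlet data, and $\rho,q,c,\mu$ are smooth functions of $(p,\Phi)$. We drop the index $i$ when possible. With $u=q\cos\vt$, the conservation of mass and momentum reads
\begin{equation}\label{cons}
\p_x\frac m{\rho u}=\p_s\tan\vt,\qquad
\p_x(mq\sin\vt)=-\p_sp,\qquad
\p_x\Big(mu+\frac{mp}{\rho u}\Big)=\p_s(p\tan\vt).
\end{equation}
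For $C^1$ flows these are equivalent to the usual relations along Mach lines (see \cite{CF} or \cite[Section 3]{HKWX}):
\begin{equation}\label{char}
D_\pm\vt\pm\Lambda D_\pm p=0,\qquad D_\pm=\p_x+\lambda_\pm\p_s,\qquad
\lambda_\pm=\frac{\pm\rho c}{m\cos(\mu\pm\vt)},\qquad \Lambda=\frac{\sin2\mu}{2\gamma p}.
\end{equation}
At the background, $\lambda_\pm=\pm2/T$. For $V=(\vt,p)$ we write \eqref{char} as
\begin{equation}\label{sys}
\p_sV+\mathcal A(V,\Phi)\p_xV=0,\qquad l_\pm\mathcal A=\lambda_\pm^{-1}l_\pm,\qquad l_\pm=(\pm\Lambda^{-1/2},\Lambda^{1/2}).
\end{equation}
With $\phi_a=\arctan g_+'$ and $\phi_b=-\arctan g_-'$, the boundary conditions are linear:
\begin{equation}\label{bc}
\vt_i=\phi_i(x)\quad\text{at }s=1,\qquad \vt_a+\vt_b=0,\quad p_a=p_b\quad\text{at }s=0 .
\end{equation}

\noindent\textbf{Problem B.} Find a $C^1$ solution of \eqref{sys}--\eqref{bc} with $V(0,\cdot)=V_0$.
\medskip

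The \emph{size in $C^k$} of the data of Problem B is
\[
\eps=\|V_0-\ul V\|_{C^k}+\|\Phi-\ul\Phi\|_{C^k}+\|\phi\|_{C^k}.
\]
We have $\eps\le C\N_k$. Conversely, data with $\phi=0$ correspond to constant $g_\pm$ and $\N_k\le C\eps$.

We always work with $(V,\Phi)$ in a small fixed neighborhood of $(\ul V,\ul\Phi)$, where the two problems are equivalent. The inverse transformation is
\[
g_{cd}'=\tan\vt_a(x,0),\qquad y=g_{cd}(x)\pm\int_0^s\frac m{\rho u}\,ds',
\]
and the first equation in \eqref{cons} shows that it maps $s=1$ to the walls. In particular $g_{cd}=g_+-\int_0^1m_a/(\rho u)\,ds$, so that
\begin{equation}\label{back}
\mathcal D\le C\big(\|V-\ul V\|_{C^1}+\N_1\big).
\end{equation}
In each argument below, the estimates keep $V$ strictly inside the neighborhood. By continuity in $x$, our uniqueness and nonexistence statements therefore apply to all solutions of Problem A.

We use the following classical result \cite[Chapter 4]{LY}. A quasilinear hyperbolic system with $C^1$ coefficients and nonzero speeds, whose boundary conditions determine the waves entering the domain from those leaving it, has a unique local $C^1$ solution for compatible $C^1$ data. The solution continues as long as its values stay in a compact part of the admissible set and its gradient stays bounded. The hypothesis on the boundary conditions is verified in \eqref{bcZ} below.

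\subsection{Normalized waves}

Set
\[
Z^k_\pm=l_\pm\cdot\p_x^k(V-\ul V)\quad(k=0,1,2),\qquad w_\pm=Z^1_\pm .
\]
Then $|Z^k|$ is comparable to $|\p_x^k(V-\ul V)|$, and $|w|$ is comparable to $|\nabla V|$. We differentiate \eqref{sys} $k$ times in $x$ and multiply by $\lambda_\pm l_\pm$. Since $\Phi$ does not depend on $x$, this gives, with $\omega_*=|w|+|\Phi'|$,
\begin{equation}\label{eqZ}
|D_\pm Z_\pm^k|\le C\omega_*|Z^k|\quad(k=0,1),\qquad
|D_\pm Z_\pm^2|\le C\omega_*\big(|Z^2|+\omega_*|Z^1|\big),\qquad |\nabla\lambda_\pm|\le C\omega_* .
\end{equation}

For $C^1$ solutions the equation for $w$ holds along characteristics, as usual. If the data are of class $C^2$, then $w$ is Lipschitz. Indeed, with $V$ regarded as known, $w$ is a bounded solution of a semilinear diagonal problem with $C^1$ coefficients and $C^1$ data that match at the corners, and one integrates along characteristics. Then $Z^2$ is bounded and its equation holds along almost every characteristic, which suffices for the energy estimate.

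Let $\mathbf e=(\Lambda_a^{1/2},\Lambda_b^{1/2})$. By \eqref{bc}, at $s=0$ the vector $Z^k_++Z^k_-\in\mathbb R^2$ is parallel to $\mathbf e$, and $Z^k_+-Z^k_-$ is orthogonal to $\mathbf e$. Hence
\begin{equation}\label{bcZ}
Z_-^k=Z_+^k-2\Lambda^{-1/2}\p_x^k\phi\quad\text{at }s=1,\qquad
Z^k_+=RZ^k_-\quad\text{at }s=0,
\end{equation}
where $R=2\mathbf e\otimes\mathbf e/|\mathbf e|^2-I$ is orthogonal. Its background value is
\[
\ul R=\begin{pmatrix}r&t\\ t&-r\end{pmatrix}.
\]
By \eqref{kappa}, there are $\pi_a,\pi_b>0$ such that
\begin{equation}\label{perron}
\pi_i=\sum_{j=a,b}|\ul R_{ij}|\,e^{-\kappa T_j}\pi_j,\qquad i=a,b.
\end{equation}

We say that a characteristic is \emph{emitted} at one side of a layer and \emph{arrives} at the other, and we call this passage a \emph{crossing}. The $x$-lengths of crossings are bounded above and below. We fix $\ell_0\ge1$ larger than twice the upper bound.

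\subsection{Riemann invariants}

In this subsection $\Phi=\ul\Phi$. Then
\[
z_\pm=\int_{\ul p}^p\Lambda\,dp'\pm\vt\qquad\text{satisfy}\qquad D_\pm z_\pm=0,\qquad w_\pm=\Lambda^{-1/2}\p_xz_\pm .
\]
At the walls, $z_-=z_+-2\phi$. At $s=0$, the vector $z_+$ is a smooth function of $z_-$ that vanishes at $z_-=0$. Consequently,
\begin{equation}\label{growth}
\sup_{x'\le x+\ell_0}|z(x',\cdot)|\le C\sup_{x'\le x}|z(x',\cdot)|+C\sup|\phi|.
\end{equation}
Both $\rho c$ and $\mu$ increase with $p$. So at the background, $\log|\lambda_\pm|$ has positive derivatives with respect to $p$ and $\pm\vt$. Therefore
\begin{equation}\label{gnl}
|\lambda_\pm|^{-1}=\frac T2\big(1-\mathfrak b_1z_\pm-\mathfrak b_2z_\mp+O(|z|^2)\big),\qquad \mathfrak b_1>|\mathfrak b_2|.
\end{equation}

We have $D_\pm\p_xz_\pm=(\p_x\log|\lambda_\pm|)\p_xz_\pm$ and $D_\pm z_\mp=(1-\lambda_\pm/\lambda_\mp)\p_xz_\mp$. Following Lax \cite{Lax}, let
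\[
H_\pm=\int_0^{z_\mp}\frac{\p_{z_\mp}\log|\lambda_\pm|}{1-\lambda_\pm/\lambda_\mp}\,dz_\mp,\qquad
\tilde w_\pm=\ul\Lambda^{-1/2}e^{-H_\pm}\p_xz_\pm .
\]
In layer $i$ we obtain
\begin{equation}\label{ric}
D_\pm\tilde w_\pm=\big(\mathfrak a_i+O(|z|)\big)\tilde w_\pm^2,\qquad \tilde w_\pm=\big(1+O(|z|)\big)w_\pm,\qquad
\mathfrak a_i=\ul\Lambda_i^{1/2}\mathfrak b_{1,i}>0 .
\end{equation}

The next lemma says that a large gradient cannot survive, whatever its sign.

\begin{lemma}\label{lem:K}
There are $\delta_0,K>0$ with the following property. If $\Phi=\ul\Phi$ and a $C^1$ solution on $[0,X]$ satisfies $|z|\le\delta_0$, $|\phi'|\le1$ and $|w(0,\cdot)|\le1$, then $|w|\le K$ for $x\le X-\ell_0$.
\end{lemma}

\begin{proof}
By \eqref{ric}, $\tilde w_\pm$ is nondecreasing along its characteristic. A characteristic emitted at $x\le X-\ell_0/2$ completes a crossing, so $w_\pm\le C$ at the point of emission. An arriving characteristic has completed a crossing or comes from the inlet, so $w_\pm\ge-C$ at the point of arrival.

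At a wall, the emitted and arriving values differ by $O(1)$, so both are bounded. At $s=0$ we have $\mathbf e\cdot w_+=\mathbf e\cdot w_-$, where $\mathbf e$ has positive entries, $w_+^i\le C$ and $w_-^i\ge-C$. So all four values are bounded. Monotonicity along characteristics then gives the bound in the interior.
\end{proof}

\section{Estimates and Existence of Solutions}\label{sec:est}

\subsection{Estimates in the maximum norm}

\begin{proposition}\label{prop:C1}
Let the data of Problem B have size $\eps$ in $C^1$. If $\kappa>0$ and $\eps\le c_*e^{-\kappa L}$, the solution exists on $[0,L]$ and $|Z^0|+|Z^1|\le C\eps e^{\kappa x}$. If $\kappa=0$ and $\eps\le c_*L^{-2}$, it exists on $[0,L]$ and $|Z^0|+|Z^1|\le CL\eps$.
\end{proposition}

\begin{proof}
We may assume $\eps>0$. Define $\beta(x)$ and $H(x)$ by $H'=(\kappa+C_1\beta)H$ and
\[
\begin{aligned}
&\beta=e^{-\kappa x}+e^{-\kappa(L-x)},&& H(0)=C_2\eps&&\text{if }\kappa>0,\\
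&\beta=1/L,&& H(0)=C_2L\eps&&\text{if }\kappa=0 .
\end{aligned}
\]
The large constants $C_1$ and $C_2$ will be chosen in this order. In both cases $\beta\le2$, $|\beta'|\le C\beta$, $\int_0^L\beta\le C$ and $\beta H\ge C_2\eps$. Given $C_1$, $C_2$ and $\eta>0$, the hypothesis on $\eps$ with $c_*$ small enough ensures $H+\eps\le\eta\beta$. Put
\[
\Psi_+^i=H\pi_i\,e^{-\kappa T_is/2-\beta s},\qquad
\Psi_-^i=H\pi_i\,e^{-\kappa T_i(1-s/2)-\beta(1-s)} .
\]
We claim that $|Z^{k,i}_\pm|<\Psi^i_\pm$ for $k=0,1$. This is true at $x=0$ for large $C_2$. Consider the first $x$ at which equality occurs. Up to this $x$ we have $\omega_*+|V-\ul V|+|\Phi-\ul\Phi|\le C(H+\eps)\le C\eta\beta$.

At a wall, $\Psi_--\Psi_+\ge c_*\beta H\ge c_*C_2\eps$. For large $C_2$, \eqref{bcZ} excludes equality for the emitted wave. At $s=0$, \eqref{bcZ} and \eqref{perron} give
\[
|Z_+^{k,i}|\le e^{-\beta}\Psi^i_++C\eta\beta H<\Psi_+^i
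\]
for small $\eta$. So equality occurs at a point that is reached by a characteristic from smaller $x$. Along this characteristic,
\[
D_\pm\Psi_\pm\ge(C_1-C)\beta\Psi_\pm\ge c_*\beta H,\qquad |D_\pm Z^k_\pm|\le C\eta\beta H,
\]
for large $C_1$, by \eqref{eqZ}. For small $\eta$ the difference $\Psi_\pm-|Z_\pm^k|$ is thus increasing, which is a contradiction. The claim gives the stated bounds, and the solution continues up to $x=L$.
\end{proof}

\subsection{Energy estimates}

We write $\|\cdot\|$ for the norm of $L^2(0,1)$, taken over both layers.

\begin{lemma}\label{lem:en}
Suppose that on $[0,X]$, with $X\le L$, we have $|D_\pm Z_\pm|\le\nu|Z|+f$ and $|\p_x\lambda_\pm|\le\nu$. Suppose also that $\sum_i|Z^i_+|^2=\sum_i|Z^i_-|^2$ at $s=0$ and $|Z^i_+-Z^i_-|\le\eps'$ at $s=1$. Then
\[
\|Z(x)\|\le Ce^{C\nu L}\Big(\|Z(0)\|+L\eps'+L\sup_{[0,X]}\|f\|\Big).
\]
\end{lemma}

\begin{proof}
We use the identity
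\[
\p_x\big(Z_\pm^2/|\lambda_\pm|\big)\pm\p_sZ_\pm^2=2Z_\pm D_\pm Z_\pm/|\lambda_\pm|+Z_\pm^2\p_x|\lambda_\pm|^{-1}
\]
and the energy
\[
E=\sum_i\int_0^1\Big[\Big(1+\frac sL\Big)\frac{Z_+^2}{\lambda_+}+\frac{Z_-^2}{|\lambda_-|}\Big]ds .
\]
The fluxes at $s=0$ cancel. At each wall the flux is $Z_-^2-(1+1/L)Z_+^2\le(1+L)\eps'^2$. Hence $E'\le C(\nu+1/L)E+CL(\eps'^2+\|f\|^2)$, and Gronwall's inequality applies.
\end{proof}

\begin{proposition}\label{prop:H2}
Let the data have size $\eps$ in $C^2$. Suppose that a solution on $[0,X]$, with $X\le L$, satisfies $|V-\ul V|+|\p_xV|+\eps\le\mathsf M/L$, where $\mathsf M/L$ is small. Then
\[
\|V(x,\cdot)-\ul V\|_{H^2(0,1)}\le C_{\mathsf M}L\eps\qquad(x\le X),
\]
and the factor $L$ can be omitted if $\phi=0$. Consequently, the solution exists on $[0,L]$ if $\eps\le c_*L^{-2}$, and then $\|V-\ul V\|_{C^1}\le CL\eps$. If $\phi=0$, it exists for $\eps\le c_*L^{-1}$, and then $\|V-\ul V\|_{C^1}\le C\eps$.
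\end{proposition}

\begin{proof}
By \eqref{eqZ} and \eqref{bcZ}, Lemma \ref{lem:en} applies to $Z^0$ and $Z^1$ with $\nu=C\mathsf M/L$, $f=0$ and $\eps'=C\|\phi\|_{C^2}$. It then applies to $Z^2$ with $f=C\nu^2|Z^1|$. The system \eqref{sys} converts $x$-derivatives into $s$-derivatives, which gives the $H^2$ bound.

Now fix a small $\mathsf M$. By Sobolev's inequality, $|V-\ul V|+|\p_xV|+\eps$ is at most $CL\eps$, or $C\eps$ if $\phi=0$. This is below $\mathsf M/(2L)$ under the stated conditions, and a continuity argument finishes the proof.
\end{proof}

We also need a bound on curves that are transversal to a given family.

\begin{lemma}\label{lem:tr}
Suppose $|D_\pm Z_\pm|\le K'|Z|$ and $|\p_s\lambda_\pm|\le K'$. Let $s=\Gamma(x)\in[0,1]$, $x\in I$, be a $C^1$ curve with $|I|\le\ell_0$ and $|\Gamma'-\lambda_+|\ge c_*$. Then
\[
\int_IZ_+^2(x,\Gamma(x))\,dx\le C_{K'}\sup_I\|Z(x)\|^2 .
\]
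The same holds with $-$ in place of $+$.
\end{lemma}

\begin{proof}
The derivative in $x$ of $\int_0^\Gamma sZ_+^2\,ds-\int_\Gamma^1(1-s)Z_+^2\,ds$ equals $(\Gamma'-\lambda_+)Z_+^2(x,\Gamma)+O_{K'}(\|Z\|^2)$. Integrate over $I$.
\end{proof}

\section{Blow-up between Straight Walls}\label{sec:straight}

\begin{proposition}\label{prop:exp}
Let $r\ne0$ and let $L$ be large. There are compatible data with constant $g_\pm$, with $S$ and $B$ constant in each layer, and with $\N_1\le Ce^{-\kappa L}$, for which Problem A has no solution.
\end{proposition}

Exchanging the layers if necessary, we assume $r>0$. The constants $C$ in this section are locally uniform with respect to the background. So we may first replace the background by any other one that is close enough, depending on $L$.

Call a background \emph{generic} if there is $\omega>0$ such that, with $\alpha_i=\omega T_i/2$,
\begin{equation}\label{disp}
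\ul\Lambda_a\tan\alpha_a+\ul\Lambda_b\tan\alpha_b=0,
\end{equation}
and the numbers $\xi_a=e^{-2\ii\alpha_a}$ and $\xi_b=e^{-2\ii\alpha_b}$ are algebraically independent over $\mathbb Q$.

Generic backgrounds are dense. Indeed, first arrange that $T_a\neq T_b$ and $\ul\mu_a\ne\pi/4$. By the intermediate value theorem, \eqref{disp} has a root with one $\alpha_i$ in $(\pi/2,\pi)$ and the other in $(0,\pi/2)$. Move $(\alpha_a,\alpha_b)$ slightly so that $\xi_a,\xi_b$ become algebraically independent. Restore \eqref{disp} by a small change of $\ul\mu_a$, and adjust the heights so that $T_i=2\alpha_i/\omega$.

From now on the background is generic, $\Phi=\ul\Phi$ and $\phi=0$.

\subsection{Separation of the backward characteristics}

Fix a point $(x_0,0)$ with $x_0\notin\frac12(T_a\mathbb Z+T_b\mathbb Z)$. In each layer, follow the arriving characteristic backward, through its reflection at the wall, until it meets $s=0$ or the inlet. Repeat this at every new point on $s=0$. The result is a finite binary tree.

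For the background flow, the tree is indexed by words $\bj=j_1\cdots j_n$ in the letters $a,b$. Put $x_\bj=x_0-T_{j_1}-\dots-T_{j_n}$. The words with $x_\bj>0$ are the \emph{nodes}. If $\bj$ is a node, the \emph{edge} $\bj j$ lies in layer $j$ and arrives at $x_\bj$. It starts at the node $x_{\bj j}$ if $x_{\bj j}>0$. Otherwise it starts at an interior point of the inlet and is called a \emph{leaf}. A flow that is close enough to the background has a tree with the same words.

Let $V^\sigma$ be the solution with inlet data
\[
\vt_i=0,\qquad p_i=\ul p+\sigma\Big(\frac{\cos(\alpha_i(1-s))}{\cos\alpha_i}-1\Big).
\]
At $x=0$, \eqref{char} gives $\p_xp=0$ and $\p_x\vt=-\lambda_+\Lambda\p_sp$. The latter vanishes at $s=1$ and equals $-\sigma\omega\ul\Lambda_i\tan\alpha_i$ at $s=0$. So the data are compatible by \eqref{disp}. By Proposition \ref{prop:C1}, for small $\sigma$ the solution exists on $[0,L]$ and $\|V^\sigma-\ul V\|_{C^1}=O_L(\sigma)$.

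\begin{lemma}\label{lem:sep}
For all $x_0\in(0,L)$ outside a countable set, and all sufficiently small $\sigma>0$, the nodes $x_\bj^\sigma$ of the tree of $V^\sigma$ are distinct. Consequently, distinct leaves that start in the same layer and the same family start at distinct points.
\end{lemma}

\begin{proof}
The linearized problem is solved explicitly, and the remainder solves a constant coefficient problem with errors $O_L(\sigma^2)$. Thus
\[
z_\pm^\sigma=\sigma\ul\Lambda\Big(\frac{\cos(\omega x\pm\alpha(1-s))}{\cos\alpha}-1\Big)+O_L(\sigma^2).
\]
We integrate \eqref{gnl} in $s$ over the two crossings of a round trip in layer $j$. The round trip that arrives at $x$ starts at
\[
x-T_j+\sigma\Big(G_j\frac{\cos(\omega x-\alpha_j)}{\cos\alpha_j}-k_j\Big)+O_L(\sigma^2),\qquad
G_j=T_j\ul\Lambda_j\Big(\mathfrak b_{1,j}+\mathfrak b_{2,j}\frac{\sin2\alpha_j}{2\alpha_j}\Big)>0,
\]
where $k_j$ is a constant. With $c_j=G_j/\sin2\alpha_j$ we have
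\[
G_j\frac{\cos(\omega x-\alpha_j)}{\cos\alpha_j}=c_j\big(\sin\omega x-\sin\omega(x-T_j)\big).
\]
By \eqref{disp}, $c_a$ and $c_b$ have opposite signs, so $c_a\ne c_b$. Summing along a word gives
\[
\frac{x_\bj^\sigma-x_\bj}{\sigma}=c_b(\sin\omega x_0-\sin\omega x_\bj)-\sum_lk_{j_l}
+(c_a-c_b)\operatorname{Im}\big[e^{\ii\omega x_0}(1-\xi_a)P_\bj\big]+O_L(\sigma),
\]
where
\[
P_\bj=\sum_{l:\,j_l=a}\xi_{j_1}\cdots\xi_{j_{l-1}} .
\]

Algebraic independence implies that $T_a/T_b$ is irrational. So words with different letter counts already have different $x_\bj$. Among words with the same letter counts, the polynomial $P_\bj$ determines the word, because it records how many $b$'s precede each $a$. Hence the numbers $P_\bj$ differ for such words. The imaginary parts above then differ too, unless $x_0$ lies in a countable set. This separates the finitely many nodes for small $\sigma$.

Finally, a characteristic from the inlet has a unique first arrival at $s=0$. This gives the statement about the leaves.
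\end{proof}

We fix such an $x_0\in(L-\ell_0-1,L-\ell_0)$.

\subsection{A model problem on the tree}

In the model, a function $W$ solves $W'=\mathfrak a_jW^2$ along each edge of the background tree in layer $j$. Let $W_\bj$ be its starting value and $\widehat W_\bj$ its arrival value on the edge $\bj$. If the edge has $x$-length $\ell$, then
\begin{equation}\label{model1}
W_\bj=\frac{\widehat W_\bj}{1+\mathfrak a_j\ell\,\widehat W_\bj},\qquad 1+\mathfrak a_j\ell\,\widehat W_\bj>0 .
\end{equation}
At a node $\bj$ with last letter $i$ we require
\begin{equation}\label{model2}
W_\bj=\ul R_{ia}\widehat W_{\bj a}+\ul R_{ib}\widehat W_{\bj b}.
\end{equation}
For the empty word we take $i=a$.

\begin{lemma}\label{lem:model}
For large $L$ the model has a solution with $W_\emptyset=K+1$ and $|W_\bj|\le Ce^{-\kappa L}$ for every leaf $\bj$.
\end{lemma}

\begin{proof}
We construct the solution from the root toward the leaves, in two stages.

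\emph{Step 1. From a large value to small values.} The key fact is that $\varrho=r+t^2>1$, since $0<r<1$. For $2n$ generations we solve \eqref{model2} by
\[
(\widehat W_{\bj a},\widehat W_{\bj b})=\varrho^{-1}(1,t)W_\bj\quad\text{if }i=a,\qquad
(\widehat W_{\bj a},\widehat W_{\bj b})=(t^{-1},0)W_\bj\quad\text{if }i=b .
\]
All values are nonnegative, so \eqref{model1} is admissible and $W_\bj\le\widehat W_\bj$. Consider the quantity equal to $W_\bj$ in layer $a$ and to $W_\bj/t$ in layer $b$. It never increases along a branch, and it is divided by at least $\varrho$ after each node with $i=a$. A branch with nonzero values has no two consecutive $b$'s. After $2n$ generations, all values are therefore at most $(K+1)\varrho^{-n}$. We fix $n$ large and independent of $L$.

\emph{Step 2. Small values.} At all remaining nodes we take
\[
\widehat W_{\bj j}=\operatorname{sgn}(\ul R_{ij})\,e^{-\kappa T_j}\frac{\pi_j}{\pi_i}W_\bj ,
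\]
which solves \eqref{model2} by \eqref{perron}. As long as $\beta_\bj=|W_\bj|/\pi_i$ is small, \eqref{model1} is admissible and
\[
\beta_{\bj j}\le e^{-\kappa T_j}\beta_\bj(1+C\beta_\bj).
\]
By the choice of $n$, the numbers $\beta_\bj$ start small and then decay geometrically along each branch. So the product of the factors $1+C\beta_\bj$ is bounded, and $\beta_\bj\le Ce^{-\kappa(x_0-x_\bj)}$. Since $x_\bj<0$ for a leaf, the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:exp}}

Take $\chi\in C_c^\infty(-1,1)$ with $\chi(s)=s$ near $0$. Suppose that the leaf $\bj$ of the tree of $V^\sigma$ starts at $s=s_\bj$ in layer $j$ and family $\pm$. For each leaf we add
\[
\mp\tfrac12T_j\ul\Lambda_j^{1/2}\,W_\bj\,\delta\,\chi\Big(\frac{s-s_\bj}\delta\Big)
\]
to the inlet value of $z^{\sigma,j}_\pm$. By Lemma \ref{lem:sep}, for small $\delta$ the terms added to any one component have disjoint supports in $(0,1)$. The new data are compatible. If $\sigma$ and then $\delta\le\sigma$ are small enough, they satisfy $\N_1\le Ce^{-\kappa L}$.

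Fix a small $\sigma$, depending on $L$. Suppose that solutions $V$ exist on $[0,L]$ for a sequence $\delta\to0$. By \eqref{growth}, $|z|=O_L(\sigma)$, so $|z|\le\delta_0$. Lemma \ref{lem:K} then gives
\begin{equation}\label{Kbound}
|w|\le K\qquad\text{for }x\le L-\ell_0 .
\end{equation}
We work in this range of $x$.

\emph{Step 1. The added waves are small on transversal curves.} The difference $V-V^\sigma$ satisfies the homogeneous conditions \eqref{bc}, and
\[
(\p_s+\mathcal A(V,\ul\Phi)\p_x)(V-V^\sigma)=O(|V-V^\sigma|).
\]
Lemma \ref{lem:en}, applied to $l_\pm\cdot(V-V^\sigma)$, yields $\|z-z^\sigma\|=O_L(\delta^{3/2})$. Also $|D_\pm(z_\pm-z_\pm^\sigma)|\le C|z-z^\sigma|$. By Lemma \ref{lem:tr}, on any crossing of a $\pm$ characteristic of $V$,
\begin{equation}\label{transv}
\int|z_\mp-z_\mp^\sigma|\,dx=O_L(\delta^{3/2}).
\end{equation}

\emph{Step 2. The tree moves by $o(\delta)$.} Consider an edge of the tree of $V^\sigma$, and the characteristic of $V$ with the same starting point. Suppose that the values of the Riemann invariant carried by the two curves differ by $o(\delta)$. Subtract their differential equations and use \eqref{transv} and Gronwall's inequality. This shows that the curves stay within $o(\delta)$ of each other on the first crossing. The carried value is unchanged by reflection at the wall, so the same holds on the second crossing. By \eqref{Kbound}, the arriving invariant satisfies $z_--z_-^\sigma=o(\delta)$ at the node where the edge ends.

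If this holds for both edges arriving at a node, the boundary condition gives $z_+-z_+^\sigma=o(\delta)$ there. Our supposition is true for the leaves, because $\chi(0)=0$. By induction it is true for every edge.

By \eqref{Kbound}, the characteristic flow of $V$ is bi-Lipschitz, uniformly in $\delta$. Going backward from $(x_0,0)$, we conclude that the whole tree of $V$ lies within $o(\delta)$ of the tree of $V^\sigma$.

\emph{Step 3. The gradient at the root.} By Step 2, each leaf of $V$ starts where the corresponding $\chi'$ equals $1$. There
\[
w_\pm=-\lambda_\pm\Lambda^{-1/2}\p_sz_\pm=W_\bj+O_L(\sigma).
\]
Along the tree of $V$, the values of $w$ are determined by \eqref{ric} and \eqref{bcZ}. These relations differ from those of the model by $O_L(\sigma)$ in their coefficients and edge lengths. The model is a finite recursion with positive denominators, so
\[
w_+^a(x_0,0)=K+1+O_L(\sigma).
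\]
For small $\sigma$ this contradicts \eqref{Kbound}. Hence there is no solution when $\delta$ is small enough. \qed

\section{Blow-up Caused by a Resonant Wall}\label{sec:res}

\begin{proposition}\label{prop:res}
Assume one of the following:
\[
\text{\rm(a)}\ \ T_a,T_b\in\tau\mathbb Z\ \text{ for some }\tau>0;\qquad\qquad
\text{\rm(b)}\ \ r=0,\ \ \tau=T_a+T_b .
\]
If $\eps\le c_*$ and $L\ge C(\eps\tau)^{-1/2}$, there are compatible data with $\N_2\le\eps$ for which Problem A has no solution. In case {\rm(a)}, the constants are independent of $\tau$ and locally uniform with respect to the background.
\end{proposition}

\begin{proof}
We will choose first $N$ large, then $\nu$ small, then $\eps$ small. Until the last line, $C$ and $c_*$ do not depend on these numbers. Put
\[
d=\nu\tau,\qquad \sigma=c_*\eps d^2,\qquad X=(Nd/\sigma)^{1/2}.
\]
Take an odd function $0\not\equiv\chi\in C_c^\infty(-1,1)$ with $\zeta\chi(\zeta)\ge0$. We leave the incoming flow and the lower wall unperturbed, and set
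\[
g_+(0)=h_a,\qquad g_+'(x)=\sigma\sum_{n\ge1}\chi\Big(\frac{x-T_a/2-n\tau}{d}\Big).
\]
Since $\int\chi=0$, we have $\N_2\le C\sigma d^{-2}\le\eps$. Suppose that a solution exists on $[0,3X]$. We extend it by the background to $x<0$.

Introduce the phases
\[
\zeta_+^i=x-\tfrac12T_is-o_i,\qquad \zeta_-^i=x-T_i+\tfrac12T_is-o_i ,
\]
where $o_a=0$, and $o_b=0$ in case (a), $o_b=T_a$ in case (b). Let $\dist\zeta$ be the distance from $\zeta$ to $\tau\mathbb Z$. At the walls, $\zeta_+=\zeta_-$, and $\phi=0$ where $\dist{\zeta_\pm}\ge d$. At $s=0$, all four phases agree modulo $\tau$ in case (a). In case (b), at $s=0$,
\begin{equation}\label{caseb}
\zeta^a_+\equiv\zeta^b_-,\quad \zeta^b_+\equiv\zeta^a_-\pmod\tau,\qquad
z_+^a=z_-^b+O(|z|^2),\quad z_+^b=z_-^a+O(|z|^2).
\end{equation}

\emph{Step 1. Size of the solution.} By \eqref{cons}, the function $\mathcal E=m\big(\ul u-u-(p-\ul p)/(\rho u)\big)$ satisfies
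\[
\p_x\mathcal E+\p_s\big((p-\ul p)\tan\vt\big)=0 .
\]
Since $dq/dp=-1/(\rho q)$ and $d^2q/dp^2=(M^2-1)/(\rho^2q^3)>0$, it is comparable to $|z|^2$. The fluxes at $s=0$ cancel.

Suppose that $|z|\le\delta_0$ on $[0,X']$. Then $|w|\le K$ on $[0,X'-\ell_0]$ by Lemma \ref{lem:K}. On each unit interval, $g_+'$ has $L^2$ norm at most $C\sigma\sqrt\nu$. Lemma \ref{lem:tr}, used at the wall, gives $\sup\|z\|^2\le C\sigma\sqrt\nu\,X\sup\|z\|$ on $[0,X'-\ell_0]$. Thus
\begin{equation}\label{Abound}
\|z(x)\|\le A:=C\sigma\sqrt\nu\,X
\end{equation}
there, and $A\to0$ as $\eps\to0$, uniformly in $\tau$. Interpolation with $|w|\le K$, followed by \eqref{growth}, gives $|z|\le C(A^{2/3}+\sigma)<\delta_0/2$ on $[0,X']$. By continuity we may take $X'=3X$. In particular, for small $\eps$, the bounds \eqref{Abound}, $|w|\le K$ and $|z|\le\sqrt\nu$ hold on $[0,2X]$.

In case (b), \eqref{caseb} shows that $\sup|z|$ grows by at most $C(\sigma+\sup|z|^2)$ per crossing. Since $\sigma X^2=Nd$ is small, we get $|z|\le C\sigma X$. Hence
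\[
X\sup|z|^2\le CNd\,\sigma X\le CN\sqrt\nu\,A .
\]

\emph{Step 2. Localization.} We claim that, for $x\le X$,
\begin{equation}\label{loc}
|z_\pm|\le CN\sqrt\nu\,A\qquad\text{wherever }\dist{\zeta_\pm}\ge2d .
\end{equation}
Along a $\pm$ characteristic, $d\zeta_\pm/dx=O(|z|)$. If it carries a value $|z_\pm|\le A$, then by Lemma \ref{lem:tr} its phase varies by at most $\Delta=CA$ during the crossing.

Let $2\ell$ be a lower bound for the length of a crossing; for small $\nu$ we have $4d\le\ell$. For $n\le X/\ell+3$, put $d_n=d+n\Delta$. Put $e_n=0$ in case (a) and $e_n=Cn\sup|z|^2$ in case (b). Since $AX=CN\sqrt\nu\,d$, for small $\nu$ we have $d_n\le2d$ and $e_n\le CN\sqrt\nu A\le A$.

We prove by induction on $n$ that every characteristic emitted at $x\le n\ell$ with $\dist\zeta\ge d_n$ carries $|z_\pm|\le e_n$. This is clear for $n=0$; assume it for $n$. A characteristic emitted at $x\le(n-1)\ell$ with $\dist\zeta<d_n$ is trapped between the two that are emitted at the ends of that phase interval. The hypothesis applies to these two, so the trapped one keeps $\dist\zeta<d_{n+1}$. Therefore, on all characteristics emitted at $x\le(n-1)\ell$, we have $|z_\pm|\le e_n$ wherever $\dist\zeta\ge d_{n+1}$. These include all characteristics that arrive at $x\le(n+1)\ell$. The boundary relations now give the statement for $n+1$. This completes the induction and proves \eqref{loc}.

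\emph{Step 3. A moment inequality.} Define
\[
Y_\pm=h-\frac m{\rho u}\pm\ul\Lambda\,mq\sin\vt,\qquad
G_\pm=\ul\Lambda(p-\ul p)\pm\tan\vt,\qquad Q_\pm=\frac T2G_\pm-Y_\pm .
\]
By \eqref{cons}, $\p_xY_\pm\pm\p_sG_\pm=0$. Direct linearization gives $G_\pm=z_\pm+O(|z|^2)$ and $Y_\pm=\frac T2z_\pm+O(|z|^2)$. On a simple wave with $z_\mp=0$, the conservation law implies $dY_\pm=|\lambda_\pm|^{-1}dG_\pm$. So by \eqref{gnl},
\begin{equation}\label{Q}
Q_\pm=\tfrac14T\mathfrak b_1z_\pm^2+O\big(|z_\mp||z|+|z|^3\big).
\end{equation}

Let $\psi$ be smooth and $\tau$-periodic, with $\psi(\zeta)=-\zeta$ for $|\zeta|\le2d$, with $\psi=0$ where $\dist\zeta\ge3d$, and with $|\psi'|\le C$. Set
\[
F(x)=\sum_{i,\pm}\int_0^1\psi(\zeta^i_\pm)\,Y^i_\pm\,ds .
\]
The Cauchy--Schwarz inequality gives
\begin{equation}\label{Fup}
|F(x)|\le Cd\sqrt\nu\,\|z(x)\|\le CF_*,\qquad F_*:=\sigma\nu dX .
\end{equation}
Integration by parts gives
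\[
F'=-\sum_{i,\pm}\int_0^1\psi'(\zeta^i_\pm)Q^i_\pm\,ds-2\psi(x-T_a/2)\,g_+'(x).
\]
Here the terms at $s=0$ have cancelled exactly. In case (a) this is because $\sum_i(G^i_+-G^i_-)=0$. In case (b) it is because $G^a_+=G^b_-$ and $G^b_+=G^a_-$.

The wall term is nonnegative, and each pulse contributes $c_*\sigma d^2$ to its integral. So its integral over $[0,x]$ is at least $c_*F_*$ for $x\ge X/2$.

To estimate the mixed terms in \eqref{Q}, we apply Lemma \ref{lem:tr} on the lines $\zeta_\pm=\mathrm{const}$. The relevant phases form a set of measure at most $C\nu X$. Hence
\[
\iint_{x\le X,\ \dist{\zeta_\pm}\le3d}z_\mp^2\le C\nu XA^2 ,
\]
and the mixed terms contribute at most $C\sqrt\nu XA^2$. The cubic terms obey the same bound. By \eqref{loc}, so do the integrals of $z_\pm^2$ over $\dist{\zeta_\pm}\ge2d$, provided $N^2\sqrt\nu\le1$. Finally, $XA^2=CNF_*$, and $N\sqrt\nu$ is small. We conclude that
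\begin{equation}\label{Flow}
F(x)\ge c_*F_*+c_*\int_0^x\|z\|^2\,dx',\qquad X/2\le x\le X .
\end{equation}

\emph{Step 4. Conclusion.} By \eqref{Fup} and \eqref{Flow}, $\|z(x)\|\ge c_*A$ on $[X/2,X]$. Using \eqref{Flow} once more, we get $F(X)\ge c_*XA^2\ge c_*NF_*$. For large $N$ this contradicts \eqref{Fup}. With $N$ and $\nu$ now fixed, $3X=C(\eps\tau)^{-1/2}$.
\end{proof}

\section{Incommensurable Layers and Proof of the Main Theorems}\label{sec:nonres}

The linearization of \eqref{sys} at the background is $\p_xW=\mathcal LW$, where
\[
\mathcal L(\vt,p)=-\frac2T\big(\ul\Lambda\,\p_sp,\ \ul\Lambda^{-1}\p_s\vt\big).
\]
With the homogeneous conditions \eqref{bc}, $\mathcal L$ is skew-adjoint for the norm given by
\[
\sum_iT_i\int_0^1\big(\ul\Lambda_i|p|^2+\ul\Lambda_i^{-1}|\vt|^2\big)\,ds ,
\]
and it has compact resolvent. Let $e_n$, $n\in\mathbb Z$, be an orthonormal basis of eigenfunctions, with eigenvalues $\ii\omega_n$. The kernel consists of the constant pressures, and we let $e_0$ span it. An eigenfunction has $p_i$ proportional to $\cos(\alpha_i(1-s))$, where $\alpha_i=\omega T_i/2$. The eigenfrequencies are therefore the roots of
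\begin{equation}\label{disp2}
\ul\Lambda_a\sin\alpha_a\cos\alpha_b+\ul\Lambda_b\cos\alpha_a\sin\alpha_b=0 ,
\end{equation}
a set that is symmetric about $0$.

\begin{lemma}\label{lem:nonres}
If $r\neq0$ and $T_a/T_b$ is irrational, no three nonzero eigenfrequencies have sum zero.
\end{lemma}

\begin{proof}
Suppose that three of them do. Let $\mathsf c_k$ and $\mathsf s_k$, $k=1,2,3$, be the corresponding values of $\cos\alpha_a$ and $\sin\alpha_a$. By \eqref{disp2}, $e^{\ii\alpha_b}$ is a nonzero real multiple of $\ul\Lambda_b\mathsf c_k-\ii\ul\Lambda_a\mathsf s_k$. So both $\prod_k(\mathsf c_k+\ii\mathsf s_k)$ and $\prod_k(\ul\Lambda_b\mathsf c_k-\ii\ul\Lambda_a\mathsf s_k)$ are real. With $\Sigma=\mathsf s_1\mathsf c_2\mathsf c_3+\mathsf c_1\mathsf s_2\mathsf c_3+\mathsf c_1\mathsf c_2\mathsf s_3$, this says
\[
\Sigma=\mathsf s_1\mathsf s_2\mathsf s_3,\qquad \ul\Lambda_b^2\,\Sigma=\ul\Lambda_a^2\,\mathsf s_1\mathsf s_2\mathsf s_3 .
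\]
Since $\ul\Lambda_a\ne\ul\Lambda_b$, some $\mathsf s_k$ vanishes. For that frequency, $\sin\alpha_a=\sin\alpha_b=0$ by \eqref{disp2}. Then $T_a/T_b$ is rational, a contradiction.
\end{proof}

\begin{proposition}\label{prop:nonres}
Let $r\ne0$, let $T_a/T_b$ be irrational, and let $N>0$. If $L$ is large enough, Problem A has a solution for all compatible data with $\N_2\le NL^{-2}$.
\end{proposition}

\begin{proof}
Constants may depend on $N$. Put $W=V-\ul V$. Let $W^\flat$ solve the linearized problem with zero inlet data and wall data $\chi(x)\phi(x)$. Here $\chi$ is a fixed smooth function that vanishes near $0$ and equals $1$ for $x\ge1$. By Lemma \ref{lem:en}, $\|W^\flat(x)\|_{H^2}\le C/L$. Choose $\mathsf M$ so that $|W^\flat|+|\p_xW^\flat|\le\mathsf M/(3L)$.

Suppose that $|W|+|\p_xW|+\eps\le\mathsf M/L$ on $[0,X]$, where $X\le L$ and $\eps=O(L^{-2})$ is the size of the data. Then $\|W(x)\|_{H^2}\le C/L$ by Proposition \ref{prop:H2}. Denote the coefficients in the basis $e_n$ by $W_n$ and $W_n^\flat$. We will show that, for each fixed $n$,
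\begin{equation}\label{goal}
L\,(W_n-W^\flat_n)\to0\qquad\text{as }L\to\infty,
\end{equation}
uniformly in $x\le X$ and in the data. The functions $L(W-W^\flat)(x,\cdot)$ are bounded in $H^2(0,1)$, which is compactly embedded in $C^1([0,1])$. So \eqref{goal} implies that they tend to $0$ in $C^1([0,1])$. By \eqref{sys}, the assumed bound then improves to $\mathsf M/(2L)$ for large $L$, and the solution continues up to $x=L$.

For $n=0$ we use $\sum_i\int_0^1m_i/(\rho u)\,ds=g_+-g_-$. The linear part of the left side is a nonzero multiple of $W_0$, and so $W_0=O(L^{-2})$. Also $\p_xW_0^\flat$ is a multiple of $\chi(\phi_a+\phi_b)$, and $\phi_a+\phi_b=g_+'-g_-'+O(L^{-6})$. Hence $W_0^\flat=O(L^{-2})$.

Let $n\neq0$. We have $\p_xW=\mathcal LW+\mathcal Q(W,\p_sW)+O(L^{-3})$, where $\mathcal Q$ is bilinear with constant coefficients in each layer. The wall terms for $W$ and $W^\flat$ agree for $x\ge1$. Therefore
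\begin{equation}\label{duh}
W_n-W_n^\flat=\int_0^xe^{\ii\omega_n(x-x')}\big(\mathcal Q(W,\p_sW),e_n\big)\,dx'+O_n(L^{-2}).
\end{equation}
Similarly, $W_j'-\ii\omega_jW_j=O_j(L^{-2})$ for each $j$.

After a correction of size $O(L^{-2})$ that removes the wall data, the functions $LW(x,\cdot)$ lie in a fixed compact subset of the domain of $\mathcal L$, whose norm is that of $H^1$. On this subset the eigenfunction expansions converge uniformly in $H^1$. So for each $\eta>0$ there is $J$ such that, for large $L$,
\[
\Big|\big(\mathcal Q(W,\p_sW),e_n\big)-\sum_{0<|j|,|k|\le J}q_{njk}W_jW_k\Big|\le\eta L^{-2},
\]
with constants $q_{njk}$. The terms with $j=0$ or $k=0$ were dropped because $W_0=O(L^{-2})$.

By Lemma \ref{lem:nonres}, $\omega_j+\omega_k-\omega_n\neq0$ for every remaining term. An integration by parts shows that such a term contributes $O_{n,J}(L^{-2})$ to \eqref{duh}. Thus $L|W_n-W_n^\flat|\le\eta+O_{n,J}(L^{-1})$, which proves \eqref{goal}.
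\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Existence, uniqueness and the bounds for $\mathcal D$ follow from Propositions \ref{prop:C1} and \ref{prop:H2} together with \eqref{back}. They give all the lower bounds for the thresholds. Since $\eps_k\le\bar\eps$, it suffices to prove the upper bounds for large $L$.

The upper bound in Theorem \ref{thm1}(i) is Proposition \ref{prop:exp}. Proposition \ref{prop:res} gives Theorem \ref{thm2}(i). Since $\eps_1\le\eps_2$, it also gives the upper bound in Theorem \ref{thm1}(ii). Theorem \ref{thm2}(ii) is Proposition \ref{prop:nonres}.

It remains to prove $\eps_2(L)\le C/L$ for an arbitrary background. Given a small $\eps$, choose an integer $n$ of order $1/\eps$ and put $\tau=T_a/n$, in such a way that a change of $h_b$ by at most $\eps/2$ makes $T_b$ a multiple of $\tau$. Apply Proposition \ref{prop:res}(a) to the modified background, with $\eps/2$ in place of $\eps$. The resulting data satisfy $\N_2\le\eps$ relative to the original background, and they admit no solution when $L\ge C/\eps$.
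\end{proof}

\end{document}
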